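\documentclass[a4paper,11pt]{elsarticle}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{proposition}{Proposition}
\declaretheorem[name=Theorem,refname={Theorem,Theorems},Refname={Theorem,Theorems}]{thm}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}
\title{Zhong--Yang eigenvalue bounds for graphs with Ollivier curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph of diameter $D$ with non-negative Ollivier curvature has spectral gap at least $\pi^2/(D+C)^2$, where $C$ is an absolute constant. The constant $\pi^2$ is optimal. It was known for strongly convex subgraphs of invariant homogeneous graphs, by a theorem of Jarret and Jordan, while the available arguments under a curvature hypothesis lose a factor of two. More generally, for weighted graphs with a curvature bound of either sign and of order $D^{-2}$, we determine the least possible gap up to an error $O(D^{-3})$. Under non-negative sectional curvature we obtain the exact bound of Jarret and Jordan and show that only the path attains it.
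\end{abstract}
\end{frontmatter}

\section{Introduction}
This paper concerns lower bounds for the spectral gap $\lambda_1(L)$ of a graph Laplacian $L$ in terms of the diameter $D$. On a closed manifold with non-negative Ricci curvature, the optimal bound is $\pi^2/D^2$, due to Zhong and Yang \cite{ZY}. Jarret and Jordan \cite{JJ} carried the modulus of continuity method of Andrews and Clutterbuck \cite{AC} over to graphs, and proved that
\begin{equation}\label{eqn:JJ}
 \lambda_1(L)\geq 2\left(1-\cos\left(\frac{\pi}{D+1}\right)\right)=\frac{\pi^2}{(D+1)^2}+O(D^{-4})
\end{equation}
for every strongly convex subgraph of an invariant homogeneous graph.

Our aim is to replace this algebraic hypothesis with a lower bound on the Ricci curvature of Ollivier \cite{Oll}, in the form given by Lin, Lu and Yau \cite{LLY} and by M\"unch and Wojciechowski \cite{MW}. The graphs of \cite{JJ} all have non-negative curvature in this sense. We also allow weights: throughout, $L$ is the Laplacian of a finite connected reversible graph whose edge rates are all at least $1$. (See \Cref{sec:prelim} for definitions.) The combinatorial Laplacian is the case of unit rates, and any reversible chain is covered after division by its smallest rate. No bound on the degrees is assumed.

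In \Cref{sec:curved}, we prove our main theorem:

\begin{restatable}{thm}{mainbound}\label{thm:main}
There is an absolute constant $C$ such that every graph with diameter $D$ and curvature at least $\kappa\geq0$ satisfies
\begin{equation*}
 \lambda_1(L)\geq\frac{\pi^2}{(D+C)^2}+\frac{\kappa}{2}.
\end{equation*}
\end{restatable}

The path shows that $\pi^2$ cannot be increased and that $C\geq 1$. For non-negative curvature, M\"unch \cite{M1} proved $\lambda_1(L)\geq\log(2)/D^2$, and Cheng, Li and Wu \cite{CLW} gave a counterpart of the Zhong--Yang estimate. Both papers use a coupling in which the distance changes by one step at a time, and \cite{CLW} points out that general graphs have no reflection coupling to improve on it. Such a coupling leads to a walk of rate $2$ on $\{0,\dots,D\}$ absorbed at $0$, whose lowest eigenvalue is $4(1-\cos(\pi/(2D+1)))\sim\pi^2/(2D^2)$. To our knowledge, no better leading constant was known.

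\Cref{thm:main} follows from a comparison valid for curvature of either sign. Let $\Lambda(\kappa,D)$ be the first nonzero Neumann eigenvalue of $-\phi''+\kappa x\phi'$ on $[-D/2,D/2]$. This is the optimal bound for weighted manifolds \cite{BQ,AN}.

\begin{restatable}{thm}{comparison}\label{thm:comparison}
For each $\kappa_0>0$ there is a constant $C(\kappa_0)$ such that every graph with diameter $D$ and curvature at least $\kappa$, where $|\kappa|D^2\leq\kappa_0$, satisfies
\begin{equation*}
 \lambda_1(L)\geq\Lambda(\kappa,D)-\frac{C(\kappa_0)}{D^3}.
\end{equation*}
\end{restatable}

The main term is optimal for every $\kappa$ (\Cref{sec:weighted}), and the order of the error cannot be improved (\Cref{sec:path}).

The proof uses no coupling. We test an eigenfunction against Lipschitz functions truncated at height $r$, and show that the best value $F(r)$ satisfies a second-order difference inequality in $r$. One may regard $F$ as an $\ell^1$ analogue of the modulus of continuity. The idea of using curvature along the transport rays of a mean-zero function comes from Klartag's needle decomposition \cite{Kl}. M\"unch \cite{M2} has used extremal Lipschitz functions on graphs to prove isoperimetric and log-Sobolev inequalities. The difficulty in reaching the sharp constant is that rays in a graph can branch and end abruptly, and we deal with it by a discharging argument.

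We do not prove that \cref{eqn:JJ} itself holds for all graphs of non-negative curvature. We do obtain it, with its equality case, under Ollivier's stronger sectional condition \cite[Problem P]{Oll2}. In \Cref{sec:sectional} we prove:

\begin{restatable}{thm}{sectional}\label{thm:sectional}
Every graph with diameter $D$ and non-negative sectional curvature satisfies
\begin{equation*}
 \lambda_1(L)\geq 2\left(1-\cos\left(\frac{\pi}{D+1}\right)\right),
\end{equation*}
with equality only for the path with unit rates.
\end{restatable}

By \Cref{prop:homogeneous}, this contains the main theorem of \cite{JJ}. The proof of the inequality is an adaptation of theirs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Graph Laplacians}
Let $G$ be a finite connected graph with vertex set $V$, shortest path distance $d$ and diameter $D\geq1$. We are given a positive probability measure $m$ on $V$ and rates $q(x,y)\geq1$ for $x\sim y$, with $m(x)q(x,y)=m(y)q(y,x)$. The Laplacian is
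\begin{equation*}
 Lu(x)=\sum_{y\sim x}q(x,y)\left(u(x)-u(y)\right).
\end{equation*}
Inner products and norms are taken with respect to $m$, so that
\begin{equation}\label{eqn:energy}
 \ip{u}{Lv}=\sum_{\{x,y\}:\,x\sim y}m(x)q(x,y)\left(u(x)-u(y)\right)\left(v(x)-v(y)\right).
\end{equation}
We will often use that
\begin{equation}\label{eqn:reverse}
 m(y)\leq m(z)q(z,y)\quad\text{for } y\sim z.
\end{equation}
Throughout, $\lambda=\lambda_1(L)$ is the smallest nonzero eigenvalue and $f$ is a corresponding eigenfunction.

\subsection{Curvature}
Let $\Lip$ be the set of functions $g$ with $|g(y)-g(x)|\leq1$ on every edge. An ordered edge $(x,y)$ is \textit{taut} for $g$ if $g(y)-g(x)=1$. Following \cite[Theorem 2.1]{MW}, $G$ has \textit{curvature at least $\kappa$} if
\begin{equation}\label{eqn:curvature}
 k_g(x,y):=Lg(y)-Lg(x)-\kappa\geq0\quad\text{for all $g\in\Lip$ and all taut $(x,y)$}.
\end{equation}
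Taking $g$ to be a multiple of $f$ gives the familiar bound $\lambda\geq\kappa$.

\begin{proposition}\label{prop:flow}
Let $g$ maximize a $C^1$ functional over $\Lip$, and let $\ip{\psi}{\cdot}$ be the derivative at $g$. Then there is a function $J\geq0$ on taut edges such that
\begin{equation*}
 \ip{\psi}{u}=\sum_{(x,y)}J(x,y)\left(u(y)-u(x)\right)\quad\text{for all }u.
\end{equation*}
Consequently,
\begin{enumerate}
\item $\ip{\psi}{1}=0$, $\;0\leq\ip{\psi}{g}\leq\frac D2\|\psi\|_1$, and $\ip{\psi}{u}\leq\ip{\psi}{g}$ for $u\in\Lip$;
\item $\ip{\psi}{Lg}=\kappa\ip{\psi}{g}+\sum Jk_g$;
\item $\sum_xJ(x,y)\geq m(y)\psi(y)$ and $\sum_yJ(x,y)\geq-m(x)\psi(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $\Lip$ is the polyhedron defined by the constraints $g(y)-g(x)\leq1$, and $J$ is the vector of Lagrange multipliers. The consequences follow by taking $u$ to be $1$, $g$, $Lg$ and the indicator of a vertex, and from $\max g-\min g\leq D$.
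\end{proof}

For large $M$, let $\nu_x$ be the measure of total mass $M$ that gives mass $q(x,z)$ to each $z\sim x$ and the remainder to $x$. We say that $G$ has \textit{non-negative sectional curvature} if, for large $M$ and every edge $x\sim y$, some coupling of $\nu_x$ and $\nu_y$ is supported on pairs at distance at most $1$ \cite{Oll2,M2}. This implies \cref{eqn:curvature} with $\kappa=0$. By gluing couplings along a shortest path, any $\nu_x$ and $\nu_y$ then have a coupling supported on pairs at distance at most $d(x,y)$.

\begin{proposition}\label{prop:homogeneous}
A strongly convex subgraph $S$ of an invariant homogeneous graph has non-negative sectional curvature.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the edge generating set and let $x\sim y$ in $S$. For $a\in\mathcal K$, pair $ax$ with $ay$, replacing $ax$ by $x$ if $ax\notin S$, and likewise for $y$. Invariance gives $ax\sim ay$ \cite[Proposition 1]{JJ}. If $ax\in S$ and $ay\notin S$, then $d(ax,y)\leq1$, because otherwise $ax,ay,y$ would be a shortest path leaving $S$. Hence all pairs are at distance at most $1$.
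\end{proof}

\subsection{The one-dimensional model}
Let $\phi$ be the Neumann eigenfunction belonging to $\Lambda(\kappa,\ell)$. Differentiating its equation shows that $e^{-\kappa x^2/4}\phi'$ is the Dirichlet ground state of $-d^2/dx^2+\kappa^2x^2/4+\kappa/2$ on $[-\ell/2,\ell/2]$, with eigenvalue $\Lambda(\kappa,\ell)$. Thus we may take $\phi$ odd and increasing, and, as in \cite{AN},
\begin{equation}\label{eqn:model}
 \Lambda(\kappa,\ell)\geq\frac{\pi^2}{\ell^2}+\frac\kappa2,\qquad \Lambda(\kappa,\ell)=\ell^{-2}\Lambda(\kappa\ell^2,1).
\end{equation}
The same description shows that $\Lambda(\cdot,1)$ is locally Lipschitz and that $\Lambda(0,\ell)=\pi^2/\ell^2$.

\section{Main Results}
\subsection{Graphs with curvature bounded below}\label{sec:curved}
In this section $G$ has curvature at least $\kappa\in\mathbb R$. We first need to know that $f$ does not concentrate on a small set. For $\kappa\geq0$, a bound of this kind also follows from the log-Sobolev inequality of \cite{M2}.

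\begin{proposition}\label{prop:holder}
We have $\|f\|_2\leq2e^{(2\lambda+|\kappa|)D^2}\|f\|_1$.
\end{proposition}
\begin{proof}
Normalize $\|f\|_2=1$ and put $\gamma=2(2\lambda+|\kappa|)D$. Let $g$ maximize $\ip{f^2}{g}-\gamma^{-1}\log\ip{1}{e^{\gamma g}}$ over $\Lip$. Adding a constant, we may assume that $0\leq g\leq D$. The derivative is $\psi=f^2-w$, where $w=e^{\gamma g}/\ip{1}{e^{\gamma g}}\leq e^{\gamma D}$. Since $L(f^2)\leq2\lambda f^2$, \Cref{prop:flow} gives
\begin{equation*}
 \ip{w}{Lg}\leq\ip{L(f^2)}{g}+|\kappa|D\leq(2\lambda+|\kappa|)D=\gamma/2.
\end{equation*}
In \cref{eqn:energy} for $\ip{w}{Lg}$, every edge contributes a non-negative amount. Each $x$ with $\psi(x)<0$ begins a taut edge, which contributes at least $m(x)w(x)(e^\gamma-1)\geq\gamma m(x)w(x)$. Hence $\|(w-f^2)_+\|_1\leq1/2$, and
\begin{equation*}
 \tfrac12\leq\|\min(w,f^2)\|_1\leq\ip{\sqrt w}{|f|}\leq e^{\gamma D/2}\|f\|_1.\qedhere
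\end{equation*}
\end{proof}

From now on we normalize $\|f_+\|_1=\|f_-\|_1=1$ and write $V_\pm=\{\pm f>0\}$. Fix $K=200$ and define
\begin{equation*}
 \tau(t)=(1-e^{t/K})_+,\qquad\chi(t)=\int_0^t\tau(u)\,du,\qquad\rho(t)=-\tau'(t)=K^{-1}e^{t/K}\mathbf 1_{t<0}.
\end{equation*}
The function $\chi$ is concave and non-decreasing, and $\min(t,0)\leq\chi(t)\leq0$. Its gap below a tangent line is
\begin{equation*}
 B(t,\delta)=\chi(t)+\delta\tau(t)-\chi(t+\delta)=\int_0^\delta\left(\tau(t)-\tau(t+u)\right)du\geq0.
\end{equation*}
For $r\geq0$, let
\begin{equation*}
 \Phi(r,g)=2r+\ip{f_+}{\chi(g-r)}+\ip{f_-}{\chi(-g-r)},\qquad F(r)=\max_{g\in\Lip}\Phi(r,g).
\end{equation*}
Truncating $g$ to $[-r,r]$ does not decrease $\Phi$, so the maximum exists. Among the maximizers with $|g|\leq r+1$, let $g_r$ be one with the largest value of $\ip{f}{g}$. Put
\begin{equation*}
 t_r=\sgn(f)\,g_r-r,\qquad\psi_r=f\,\tau(t_r).
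\end{equation*}
Then $\psi_r$ is the derivative of $\Phi(r,\cdot)$ at $g_r$. Let $J_r$ be the corresponding function from \Cref{prop:flow}. We drop the index $r$ when it is fixed.

Since $\Phi$ is jointly concave, $F$ is concave. At each $r>0$ it is touched from below by $\Phi(\cdot,g_r)$, so it is differentiable there, with
\begin{equation}\label{eqn:derivative}
 F'(r)=\ip{|f|}{1-\tau(t_r)}\in[0,2].
\end{equation}
Using the competitor $g=0$, we also have $0\leq F(r)\leq2r$ and $F(1)\geq1$.

For $y\sim z$, put $\delta_{yz}=\sgn(f(y))\,(g(z)-g(y))\in[-1,1]$, and define
\begin{equation*}
 Q(y)=\sum_{z\sim y}q(y,z)B\left(t(y),\delta_{yz}\right).
\end{equation*}

\begin{proposition}\label{prop:upper}
For every $r\geq0$,
\begin{equation*}
 \ip{|f|}{Q}+\sum Jk_g\leq\lambda\left(F(r)+1\right)-\kappa\ip{\psi}{g}.
\end{equation*}
\end{proposition}
\begin{proof}
The function $\sigma=\lambda f_+-Lf_+=\lambda f_--Lf_-$ is non-negative, and $\ip{\sigma}{1}=\lambda$. Put $h_\pm=\chi(\pm g-r)$. Since $|g|\leq r+1$, we have $h_++h_-\geq-2r-1$. Therefore
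\begin{equation*}
 \ip{f_+}{Lh_+}+\ip{f_-}{Lh_-}=\lambda\left(F(r)-2r\right)-\ip{\sigma}{h_++h_-}\leq\lambda\left(F(r)+1\right).
\end{equation*}
By the definition of $B$, we have $Lh_\pm=\pm\tau(t)Lg+Q$ on $V_\pm$. The left side is thus $\ip{\psi}{Lg}+\ip{|f|}{Q}$, and \Cref{prop:flow} completes the proof.
\end{proof}

Every $y\in V_+$ with $t(y)<1$ has a neighbor with $\delta_{yz}=-1$. Otherwise we could raise $g(y)$ slightly, which does not decrease $\Phi$ and increases $\ip{f}{g}$. The same holds on $V_-$, and $B(t,-1)=0$ for $t\geq1$. Hence
\begin{equation}\label{eqn:inward}
 Q\geq B(t,-1)\quad\text{on }V_+\cup V_-.
\end{equation}
In the interior of a path, each vertex also has a neighbor with $\delta_{yz}=1$, which contributes $B(t,1)$. In a general graph this neighbor can be missing, and the next proposition recovers its contribution on average. Call $y$ \textit{good} if $f(y)\neq0$ and $f(z)/f(y)\geq e^{-1/K}$ for all $z\sim y$. Let $\mathcal G$ be the set of good vertices. It does not depend on $r$.

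\begin{proposition}\label{prop:lower}
For every $r\geq0$,
\begin{equation*}
 \ip{|f|}{B(t,-1)}+\ip{|f|\mathbf 1_{\mathcal G}}{B(t,1)}\leq\ip{|f|}{Q}+\sum Jk_g+2|\kappa|.
\end{equation*}
\end{proposition}
\begin{proof}
We work on $V_+$. For $y\in V_+$ with $t(y)<1$, choose a taut edge $(y',y)$ minimizing $k_g$, call $y'$ the \textit{parent} of $y$, and put $k(y)=k_g(y',y)$. Write
\begin{equation*}
 Q=B(t,-1)+Q^-+Q^+,
\end{equation*}
where $Q^+$ collects the terms of $Q$ with $\delta_{yz}>0$. Then $Q^-\geq0$, and $Q^-$ is at least the sum of the terms with $-1<\delta_{yz}<0$. Let $A'=\{y\in V_+:t(y)<0\}$ and $A=A'\cap\mathcal G$. We claim that
\begin{equation}\label{eqn:claim}
 \sum_Amf\,B(t,1)\leq\sum_{V_+}mf\,(Q^-+Q^+)+\sum_Amf\,\tau(t)k+|\kappa|.
\end{equation}
This suffices. Indeed, $B(t,1)=0$ for $t\geq0$. By \Cref{prop:flow}, the second sum on the right is at most the sum of $Jk_g$ over the taut edges ending in $A$, and these edges lie inside $V_+$. Replacing $(f,g)$ by $(-f,-g)$ gives the same statement on $V_-$, with a disjoint set of edges. Adding the two proves the proposition.

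To prove \cref{eqn:claim}, we let each vertex with a missing term incur a debt, which it passes to its parent.

\paragraph{Step 1, the debt}
For $y\in A'$ and $0<a<1$, define
\begin{equation*}
 N(y)=\sum_{\delta_{yz}=1}q(y,z),\qquad N_a^+(y)=\sum_{\delta_{yz}\geq1-a}q(y,z),\qquad N_a^-(y)=\sum_{\delta_{yz}<-a}q(y,z),
\end{equation*}
and $U_a=N_a^--N_a^+$. Note that $N_a^+\geq N$, that $N_a^-\geq1$, and that either $N=0$ or $N\geq1$.

Let $y\in A$, so that $y'\in A'$. The rounded function $\lfloor g-g(y)+a\rfloor$ lies in $\Lip$, and $(y',y)$ is taut for it. Its Laplacian equals $U_a$ at both $y$ and $y'$. Hence $U_a(y)-U_a(y')-\kappa\geq0$ by \cref{eqn:curvature}. Since $\int_0^1\lfloor\delta+a\rfloor\,da=\delta$, the integral of this quantity over $a$ is $k(y)$. On $A'$, set
\begin{equation*}
 \beta_a=\min\left(1,(U_a)_+\right),\qquad\mu=\int_0^1\beta_a\,da.
\end{equation*}
It follows that
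\begin{equation}\label{eqn:drift}
 \mu(y)\leq\mu(y')+k(y)+|\kappa|\quad\text{for }y\in A.
\end{equation}

For $t<0$ and $\mu\geq0$, put $\omega(t)=\tau(t)-\tau(t+1)$ and
\begin{equation*}
 R(t,\mu)=\min\left\{B(t,1),\ \max_{0\leq w\leq\omega(t)}\left(\mu w-\frac{w^2}{32\rho(t)}\right)\right\}.
\end{equation*}
This function is non-decreasing and $\tau(t)$-Lipschitz in $\mu$. It satisfies
\begin{equation}\label{eqn:debt}
 0\leq R(t,\mu)\leq\min\left\{B(t,1),\,8\rho(t)\mu^2\right\},\qquad R(t,\mu)\leq e^{1/K}R(t-1,\mu).
\end{equation}
For the last inequality, note that $\rho(u)\leq e^{1/K}\rho(u-1)$ for all $u$, with equality for $u<0$. The same inequality therefore holds for $B(\cdot,1)$ and $\omega$, and we may rescale $w$ by $e^{1/K}$. The \textit{debt} of $y\in A'$ is $R(y)=R(t(y),\mu(y))$.

\paragraph{Step 2, the debt covers the missing terms}
On $A'$ we have $Q^+\geq NB(t,1)\geq NR$. If $N\geq1$, it follows that
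\begin{equation}\label{eqn:branch}
 B(t,1)\leq Q^+-NR+R.
\end{equation}

Now let $y\in A$ have $N(y)=0$, and let $\alpha=\max(0,\max_z\delta_{yz})<1$. For $a<1-\alpha$ we have $N_a^+=0$, so $\mu\geq1-\alpha$. Also $Q^+\geq B(t,\alpha)$, and
\begin{equation*}
 B(t,1)-B(t,\alpha)=(1-\alpha)\omega(t)-I_2,\qquad I_2=\int_\alpha^1(u-\alpha)\rho(t+u)\,du.
\end{equation*}
Put $I_1=B(t+\alpha,-\alpha)=\int_0^\alpha u\rho(t+u)\,du$. Let $\omega_1$ and $\omega_2$ be the integrals of $\rho(t+u)$ over $[0,\alpha]$ and $[\alpha,1]$, so that $\omega_1+\omega_2=\omega(t)$. Since $\rho\leq2\rho(t)$ on $[t,t+1]$, we have $I_i\geq\omega_i^2/(4\rho(t))$. Hence $\frac14I_1+I_2\geq\omega(t)^2/(32\rho(t))$. Thus $B(t,1)-Q^+-\frac14I_1$ is at most both $B(t,1)$ and $\mu\omega(t)-\omega(t)^2/(32\rho(t))$, and so
\begin{equation}\label{eqn:leaf}
 B(t,1)\leq Q^++R+\tfrac14I_1.
\end{equation}

If $\alpha=0$, then $I_1=0$. Otherwise choose $z$ with $\delta_{yz}=\alpha$. Since $y$ is good, $f(y)\leq2f(z)$, and \cref{eqn:reverse} gives
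\begin{equation*}
 m(y)f(y)I_1\leq2m(z)f(z)\,q(z,y)B\left(t(z),\delta_{zy}\right).
\end{equation*}
Here $-1<\delta_{zy}<0$, and different vertices $y$ use different terms of $Q^-$. We sum \cref{eqn:branch,eqn:leaf} over $A$, and use $Q^+-NR\geq0$ on $A'\setminus A$, to get
\begin{equation}\label{eqn:step2}
 \sum_Amf\,B(t,1)\leq\sum_{A'}mf\,(Q^+-NR)+\sum_Amf\,R+\frac12\sum_{V_+}mf\,Q^-.
\end{equation}

\paragraph{Step 3, passing the debt to the parent}
For $y\in A$, \cref{eqn:drift,eqn:debt} give
\begin{equation*}
 R(y)\leq e^{1/K}R(y')+\tau(t(y))\left(k(y)+|\kappa|\right).
\end{equation*}
Moreover, $f(y)\leq e^{1/K}f(y')$. By \cref{eqn:reverse}, the vertices with a given parent $v$ have total measure at most $m(v)N(v)$. Therefore
\begin{equation}\label{eqn:step3}
 \sum_Amf\,R\leq e^{2/K}\sum_{A'}mf\,NR+\sum_Amf\,\tau(t)k+|\kappa|.
\end{equation}

\paragraph{Step 4, absorbing the factor $e^{2/K}$}
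Consider a vertex of $A'$ with $N\geq1$. If $\beta_a>0$, then $N_a^-\geq N_a^++\beta_a\geq N+\beta_a$, so that $N_a^--1\geq N\beta_a$. The last inequality also holds if $\beta_a=0$. We have $\tau(t-a)-\tau(t)\geq a\rho(t)/2$, and $\int_0^1a\beta_a\,da\geq\mu^2/2$ because $0\leq\beta_a\leq1$. Hence
\begin{equation*}
 Q^-=\int_0^1(N_a^--1)\left(\tau(t-a)-\tau(t)\right)da\geq\frac{N\rho(t)\mu^2}{4}\geq\frac{NR}{32}.
\end{equation*}
Since $e^{2/K}-1\leq1/64$, we conclude that $(e^{2/K}-1)NR\leq\frac12Q^-$ on all of $A'$. Together with \cref{eqn:step2,eqn:step3}, this proves \cref{eqn:claim}.
\end{proof}

We now convert these estimates into a difference inequality for $F$. The vertices that are not good contribute only a telescoping term. Define
\begin{equation*}
 p_r=F(r)-F(r-1),\qquad E(r)=\ip{|f|\mathbf 1_{V\setminus\mathcal G}}{\tau(t_r)},\qquad n=\lceil D/2\rceil.
\end{equation*}

\begin{proposition}\label{prop:difference}
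For every integer $r\geq1$,
\begin{equation}\label{eqn:difference}
 p_r-p_{r+1}\leq(\lambda-\kappa)F(r)+\kappa rF'(r)+3K(\lambda+|\kappa|)+E(r)-E(r-1).
\end{equation}
Moreover,
\begin{equation}\label{eqn:boundary}
 0\leq E\leq3K\sqrt\lambda\,\|f\|_2,\qquad p_{n+1}\leq F'(n)\leq24K(\lambda+|\kappa|)D.
\end{equation}
\end{proposition}
\begin{proof}
By \cref{eqn:derivative} and the definition of $B$,
\begin{equation*}
 \Phi(r\pm1,g_r)=F(r)\pm F'(r)-\ip{|f|}{B(t_r,\mp1)}.
\end{equation*}
We have $F(r+1)\geq\Phi(r+1,g_r)$. At $r-1$ we keep track of the excess. Put $\xi=t_r+1-t_{r-1}=\sgn(f)(g_r-g_{r-1})$. By \Cref{prop:flow},
\begin{equation*}
 F(r-1)-\Phi(r-1,g_r)=\ip{|f|}{B(t_{r-1},\xi)}-\ip{\psi_{r-1}}{g_r-g_{r-1}}\geq\ip{|f|\mathbf 1_{V\setminus\mathcal G}}{B(t_{r-1},\xi)}.
\end{equation*}
Expanding the definitions gives the pointwise relation
\begin{equation*}
 B(t_r,1)-B(t_{r-1},\xi)=\tau(t_r)-\tau(t_{r-1})-B(t_{r-1},t_r-t_{r-1})\leq\tau(t_r)-\tau(t_{r-1}).
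\end{equation*}
Combining these facts and then applying \Cref{prop:upper,prop:lower}, we obtain
\begin{align*}
 p_r-p_{r+1}&\leq\ip{|f|}{B(t_r,-1)}+\ip{|f|\mathbf 1_{\mathcal G}}{B(t_r,1)}+E(r)-E(r-1)\\
 &\leq\lambda\left(F(r)+1\right)-\kappa\ip{\psi_r}{g_r}+2|\kappa|+E(r)-E(r-1).
\end{align*}
Now
\begin{equation*}
 \ip{\psi_r}{g_r}-\left(F(r)-rF'(r)\right)=\ip{|f|}{t_r\tau(t_r)-\chi(t_r)},
\end{equation*}
and $|t\tau(t)-\chi(t)|\leq\int_{-\infty}^0(1-\tau)=K$ for all $t$. This proves \cref{eqn:difference}.

A vertex $y\notin\mathcal G$ has a neighbor $z$ with $|f(y)|\leq2K|f(y)-f(z)|$. Each edge arises in this way at most twice, so
\begin{equation*}
 E^2\leq\|f\mathbf 1_{V\setminus\mathcal G}\|_2^2\leq8K^2\ip{f}{Lf}=8K^2\lambda\|f\|_2^2.
\end{equation*}

Finally, take $r=n$. Since $\max g-\min g\leq2n$, either $g\leq n$ everywhere or $g\geq-n$ everywhere. By symmetry assume the former, so that $t\leq0$ on $V_+$. For $t\leq0$ we have $1-\tau(t)=e^{t/K}\leq4KB(t,-1)$. Using $\ip{\psi}{1}=0$, then \cref{eqn:inward} and \Cref{prop:upper}, we find
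\begin{equation*}
 F'(n)=2\ip{f_+}{1-\tau(t)}\leq8K\ip{|f|}{Q}\leq8K\left(\lambda(2n+1)+|\kappa|D\right).
\end{equation*}
This gives \cref{eqn:boundary}, since $n\leq D$ and $F$ is concave.
\end{proof}

\comparison*
\begin{proof}
All constants in this proof depend only on $\kappa_0$. Since $\Lambda(\kappa,D)=O(D^{-2})$, we may assume that $D$ is large and that $\lambda\leq\Lambda(\kappa,D)$. Then $\lambda+|\kappa|=O(D^{-2})$, and $\|f\|_2=O(1)$ by \Cref{prop:holder}. By \cref{eqn:boundary}, both $E$ and $p_{n+1}$ are $O(1/D)$.

Summing \cref{eqn:difference} and using $p_1\geq1$ gives $p_r\geq1-O(r/D)$ for $r\leq n$. Since $F$ is non-decreasing, there is a constant $c>0$ with $F\geq cD$ on $[n/2,n]$.

Let $\Lambda=\Lambda(\kappa,2n)$, let $\phi$ be the corresponding odd increasing eigenfunction on $[-n,n]$, and put $\zeta=\phi'$. Then
\begin{equation*}
 -\zeta''+\kappa x\zeta'=(\Lambda-\kappa)\zeta,\qquad\zeta'(0)=\zeta(n)=0.
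\end{equation*}
Define $h$ on $[0,n]$ by $h'-\kappa xh=\zeta$ and $h(0)=0$. Then $h>0$ on $(0,n]$. Also $-\zeta'=(\Lambda-\kappa)h$, since the two sides solve the same first-order initial value problem. Normalize $\max h=1$. The function $s\mapsto h(ns)$ depends only on the bounded parameter $\kappa n^2$, and does so continuously in $C^2[0,1]$. Hence $h'=O(1/D)$, $h''=O(1/D^2)$, and $h$ is bounded below by a positive constant on $[n/2,n]$. In particular,
\begin{equation}\label{eqn:mass}
 \int_0^nhF\geq c'D^2\quad\text{for some constant }c'>0.
\end{equation}

Multiply \cref{eqn:difference} by $h(r)$ and sum over $1\leq r\leq n$. Since $0\leq F'\leq2$, the left side becomes
\begin{equation*}
 \sum_{r=1}^n\left(h(r)-h(r-1)\right)p_r-h(n)p_{n+1}=\int_0^nh'F'+O(1/D).
\end{equation*}
On the right, the term $3K(\lambda+|\kappa|)$ contributes $O(1/D)$. After summation by parts, so does $E(r)-E(r-1)$. Because $F'$ is monotone, the function $h\cdot((\lambda-\kappa)F+\kappa xF')$ has total variation $O(1/D)$ on $[0,n]$. Its sum therefore differs from its integral by $O(1/D)$. We arrive at
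\begin{equation*}
 \int_0^n(h'-\kappa xh)F'\leq(\lambda-\kappa)\int_0^nhF+O(1/D).
\end{equation*}
As $F(0)=\zeta(n)=0$, the left side equals $\int_0^n\zeta F'=(\Lambda-\kappa)\int_0^nhF$. By \cref{eqn:mass}, $\lambda\geq\Lambda-O(D^{-3})$. Finally, $\Lambda(\kappa,2n)=\Lambda(\kappa,D)+O(D^{-3})$ by the scaling in \cref{eqn:model}.
\end{proof}

\mainbound*
\begin{proof}
First apply \Cref{prop:holder,prop:difference} with the curvature bound $0$. If $\lambda D^2\leq1$, summing \cref{eqn:difference} over $1\leq r\leq n$ gives $1\leq p_1\leq O(\lambda D^2+\sqrt\lambda)$. Thus $\lambda\geq c/D^2$ for an absolute constant $c>0$. Since also $\lambda\geq\kappa$, we have
\begin{equation*}
 \lambda-\frac\kappa2\geq\frac{c}{2D^2}.
\end{equation*}
We also have
\begin{equation*}
 \lambda-\frac\kappa2\geq\frac{\pi^2}{D^2}-\frac{C(2\pi^2)}{D^3}.
\end{equation*}
For $\kappa D^2\leq2\pi^2$ this follows from \Cref{thm:comparison} and \cref{eqn:model}, and otherwise it follows from $\lambda\geq\kappa$. For a sufficiently large absolute constant $C$, the larger of these two bounds is at least $\pi^2/(D+C)^2$ for every $D\geq1$.
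\end{proof}

\subsection{Example 1: Path graphs}\label{sec:path}
The path with $D$ edges and unit rates has non-negative curvature, and its spectral gap is
\begin{equation*}
 2\left(1-\cos\left(\frac{\pi}{D+1}\right)\right)=\frac{\pi^2}{D^2}-\frac{2\pi^2}{D^3}+O(D^{-4}).
\end{equation*}
So the constant $\pi^2$ in \Cref{thm:main} and the exponent $3$ in \Cref{thm:comparison} are both optimal.

\subsection{Example 2: Weighted paths}\label{sec:weighted}
Let $|\kappa|D^2\leq\kappa_0$ and $x_i=i-D/2$. On the path $\{0,\dots,D\}$, take the rates
\begin{equation*}
 q(i,i\pm1)=1+\frac{|\kappa|D}{4}\mp\frac{\kappa x_i}{2}\geq1.
\end{equation*}
If $g\in\Lip$ and $g(i+1)-g(i)=1$, then $Lg(i+1)\geq\kappa x_{i+1}$ and $Lg(i)\leq\kappa x_i$. Applying this to $\pm g$ shows that the curvature is at least $\kappa$. The rates are $1+O(1/D)$, and the reversible measure is symmetric and proportional to $e^{-\kappa x_i^2/2}(1+O(1/D))$. The odd test function $\phi(x_i)$ then gives $\lambda_1(L)\leq\Lambda(\kappa,D)+O(D^{-3})$. Together with \Cref{thm:comparison}, this shows that the infimum of $\lambda_1(L)$ over graphs with diameter $D$ and curvature at least $\kappa$ is $\Lambda(\kappa,D)+O(D^{-3})$.

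\section{Graphs with Non-negative Sectional Curvature}\label{sec:sectional}
Here we return to the method of \cite{JJ}. Let
\begin{equation*}
 \eta(s)=\max\{f(y)-f(x):d(x,y)\leq s\}\quad\text{for }s\geq0,\qquad\eta(-s)=-\eta(s).
\end{equation*}
For $1\leq s\leq D$, call $(x,y)$ an \textit{$s$-pair} if it attains the maximum in $\eta(s)$.

\begin{proposition}\label{prop:modulus}
If $G$ has non-negative sectional curvature, then for $1\leq s\leq D$,
\begin{equation}\label{eqn:modulus}
 -\lambda\eta(s)\leq\eta(s-2)+\eta(s+2)-2\eta(s).
\end{equation}
\end{proposition}
\begin{proof}
Let $(x,y)$ be an $s$-pair, and let $x'\sim x$ and $y'\sim y$ lie on a shortest path between $x$ and $y$. Then $f(y')-f(x')\leq\eta(s-2)$. This includes the case $x\sim y$, in which the difference equals $-\eta(s)$.

Take a coupling $\Pi$ of $\nu_x$ and $\nu_y$ supported on pairs at distance at most $s$. By increasing $M$, we may assume that $\Pi(x,y)\geq2$. Choose two submeasures of $\Pi$ of mass $1$, one with first marginal concentrated at $x'$ and one with second marginal concentrated at $y'$. Take their pointwise maximum and add mass at $(x,y)$ to obtain $\Pi'\leq\Pi$ of mass $2$. Removing a unit mass at $x'$ and at $y'$ from the respective marginals of $\Pi'$ leaves probability measures $\alpha$ and $\beta$. With $\Pi''=\Pi-\Pi'$, we get
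\begin{align*}
 -\lambda\eta(s)=Lf(x)-Lf(y)&=\left(f(y')-f(x')-\eta(s)\right)\\
 &\quad+\sum_{a,b}(\alpha\otimes\beta+\Pi'')(a,b)\left(f(b)-f(a)-\eta(s)\right).
\end{align*}
Pairs in the support of $\alpha\otimes\beta$ are at distance at most $s+2$, and those in the support of $\Pi''$ are at distance at most $s$. This proves \cref{eqn:modulus}.
\end{proof}

\sectional*
\begin{proof}
Put $\theta=\pi/(D+1)$. Let $L_P$ be the combinatorial Laplacian of the path with vertices $-D,-D+2,\dots,D$, and regard $\eta$ as an odd vector on it. Since $\eta(D+2)=\eta(D)$, \Cref{prop:modulus} gives
\begin{equation*}
 \lambda|\eta|^2\geq\eta^\top L_P\eta\geq2(1-\cos\theta)|\eta|^2.
\end{equation*}

Suppose now that equality holds, and consider only $s\equiv D\pmod2$. Equality then holds in \cref{eqn:modulus} for every choice made in its proof. Thus, for each $s$-pair $(x,y)$ and each shortest path joining it:
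\begin{enumerate}
\item[(a)] $f(y')-f(x')=\eta(s-2)$;
\item[(b)] the support of $\Pi''$ consists of $s$-pairs;
\item[(c)] the support of $\alpha\otimes\beta$ consists of $\min(s+2,D)$-pairs.
\end{enumerate}
By (a) and induction on $s$, every $s$-pair is at distance exactly $s$. By (c), if $s<D$, it lies on a shortest path joining an $(s+2)$-pair.

Let $c_j=(\min f)\cos((j+\frac12)\theta)/\cos(\theta/2)$. Then $c_{-1}=c_0<c_1<\dots<c_D$ and $\lambda c_j=2c_j-c_{j-1}-c_{j+1}$. We claim that each $(D-2j)$-pair $(x,y)$ has $f(x)=c_j$ and $f(x')=c_{j+1}$. The first equality is clear for $j=0$. For $j\geq1$ it follows from the case $j-1$, since $x$ is the second vertex of a shortest path joining a $(D-2j+2)$-pair. By (b) and (c), $f=c_j$ on the support of the first marginal of $\Pi''$, and $f=c_{j-1}$ on the support of $\alpha$. The equation $Lf(x)=\lambda f(x)$ now gives $f(x')=c_{j+1}$, which proves the claim.

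All rates are at least $1$. It follows that $x$ has exactly one neighbor with a larger value of $f$ and, if $j\geq1$, exactly one with a smaller value, each at rate $1$. The symmetric statements hold for $y$.

If $D$ is even, we must also consider the midpoint $z$ of a $2$-pair $(x,y)$. Every vertex other than $z$ within distance $1$ of $x$ begins a $2$-pair or a $4$-pair, so its neighbors have values at most $f(z)$. In a sectional coupling of $\nu_x$ and $\nu_z$, a neighbor $b$ of $z$ with $f(b)>f(z)$ can therefore be paired only with $z$. Since $\nu_x(z)=1$, the only such neighbor is $y$, and $q(z,y)=1$. Symmetrically, $x$ is the only neighbor of $z$ with a smaller value, and $q(z,x)=1$.

Hence a shortest path from a minimum of $f$ to a maximum is determined by either of its endpoints. Every minimum and every maximum form a $D$-pair, so there is just one such path $\Gamma$, and all $s$-pairs lie on it. By (b) and (c), no vertex of $\Gamma$ has a neighbor off $\Gamma$, except possibly the midpoint $z$. In the coupling just considered, such a neighbor of $z$ could be paired only with $z$, whose mass is already used by $y$. Therefore $G=\Gamma$, and all rates equal $1$.
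\end{proof}

\section{Discussion and Future Work}
\Cref{thm:comparison} shows that, for curvature bounds of order $D^{-2}$, graphs obey the same eigenvalue comparison as weighted manifolds, up to a relative error $O(1/D)$. The main remaining question is whether \cref{eqn:JJ} holds exactly under non-negative Ollivier curvature. We have neither a proof nor a counterexample. Its equality case would differ from that of \Cref{thm:sectional}, since the star with three leaves has non-negative curvature, $D=2$ and $\lambda_1(L)=1$.

We have not optimized the constant $C$, and our proof gives a large value. Consequently, \Cref{thm:main} improves on \cite{M1,CLW} only when $D$ is large. Some loss is built into the method, because \Cref{prop:lower} needs the corner of $\chi$ to be rounded over several lattice steps. The proof also relies on reversibility, through \cref{eqn:energy,eqn:reverse}, and it would be interesting to know whether this can be avoided.

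\begin{thebibliography}{99}
\bibitem{AC} B. Andrews, J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, Anal. PDE 6 (2013) 1013--1024.
\bibitem{AN} B. Andrews, L. Ni, Eigenvalue comparison on Bakry--Emery manifolds, Comm. Partial Differential Equations 37 (2012) 2081--2092.
\bibitem{BQ} D. Bakry, Z. Qian, Some new results on eigenvectors via dimension, diameter, and Ricci curvature, Adv. Math. 155 (2000) 98--153.
\bibitem{CLW} L. Cheng, R. Li, L. Wu, Ricci curvature and $W_1$-exponential convergence of Markov processes on graphs, arXiv:1907.11036.
\bibitem{JJ} M. Jarret, S. P. Jordan, Modulus of continuity eigenvalue bounds for homogeneous graphs and convex subgraphs with applications to quantum Hamiltonians, arXiv:1506.08475.
\bibitem{Kl} B. Klartag, Needle decompositions in Riemannian geometry, Mem. Amer. Math. Soc. 249 (2017), no. 1180.
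\bibitem{LLY} Y. Lin, L. Lu, S.-T. Yau, Ricci curvature of graphs, Tohoku Math. J. 63 (2011) 605--627.
\bibitem{M1} F. M\"unch, Non-negative Ollivier curvature on graphs, reverse Poincar\'e inequality, Buser inequality, Liouville property, Harnack inequality and eigenvalue estimates, arXiv:1907.13514.
\bibitem{M2} F. M\"unch, Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality, arXiv:2309.06493.
\bibitem{MW} F. M\"unch, R. K. Wojciechowski, Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds, Adv. Math. 356 (2019) 106759.
\bibitem{Oll} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, J. Funct. Anal. 256 (2009) 810--864.
\bibitem{Oll2} Y. Ollivier, A survey of Ricci curvature for metric spaces and Markov chains, Adv. Stud. Pure Math. 57 (2010) 343--381.
\bibitem{ZY} J. Q. Zhong, H. C. Yang, On the estimate of the first eigenvalue of a compact Riemannian manifold, Sci. Sinica Ser. A 27 (1984) 1265--1273.
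\end{thebibliography}

\end{document}
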